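\documentclass[oneside,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\db}{\bar\partial}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{A characterization of meromorphic Carleman sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed subset $E$ of an open Riemann surface is a meromorphic Carleman set
if every function continuous on $E$ and holomorphic on its interior can be
approximated on $E$, within any prescribed positive continuous error, by
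globally meromorphic functions. It is shown that these sets are characterized
by two conditions involving continuous analytic capacity: Vitushkin's
condition and a strengthening of Gauthier's condition on long islands. It is
also shown that there is a closed plane set whose image under
$x+iy\mapsto tx+iy$ is a meromorphic Carleman set precisely when $t\ge1$.
Thus, in contrast to the holomorphic case, no characterization can be
invariant under real-linear maps.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we characterize the closed subsets of an open Riemann surface
on which Carleman approximation by meromorphic functions is possible. We
begin by recalling the problem and what is known about it.

Throughout, $X$ is a connected, noncompact Riemann surface and $E$ is a
nonempty, proper, closed subset of $X$. We write $S^\circ$ for the interior
of a set $S$, and $\cO(S)$ for the functions holomorphic on some neighborhood
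of $S$. The algebra $A(E)$ consists of the continuous functions on $E$ that
are holomorphic on $E^\circ$. Its subalgebra $R(E)$ consists of the functions
that are, on each compact set $Y\subset E$, uniform limits of functions in
$\cO(Y)$. A function $f$ on $E$ is \emph{tangentially approximable} if for
every continuous $\eps\colon E\to(0,\infty)$ there is a meromorphic function
$g$ on $X$, with no poles on $E$, such that $|f-g|<\eps$ on $E$. The set $E$
is a \emph{meromorphic Carleman set} if every function in $A(E)$ is
tangentially approximable.

The corresponding problem for holomorphic $g$, which goes back to Carleman
\cite{Carleman}, has a purely topological answer. Gauthier \cite{Gauthier}
found the following necessary condition, known as the \emph{long islands
condition}.
\begin{enumerate}
\item[(G)] For every compact set $K\subset X$ there is a compact set that
contains all the components of $E^\circ$ that meet $K$.
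\end{enumerate}
Nersesyan \cite{Nersesyan} for plane domains, and Boivin \cite{B2} for
Riemann surfaces, proved that the holomorphic Carleman sets are those that
satisfy (G) and have connected, locally connected complement in the one-point
compactification of $X$.

The meromorphic problem involves analytic capacity. Fix a holomorphic
immersion $\rho\colon X\to\C$ \cite{GN}, the identity if $X$ is a plane
domain. We use $\rho$ as a local coordinate everywhere; this defines $\db$,
$\nabla$, and area measure $m$ on $X$. A \emph{disc} is a relatively compact
open set $\Delta\subset X$ such that $\rho$ is injective near $\ol\Delta$ and
$\rho(\Delta)$ is a Euclidean disc. We identify $\Delta$ with $\rho(\Delta)$,
and write $r(\Delta)$ for its radius and $c\Delta$ for the concentric disc of
radius $c\,r(\Delta)$. For a bounded set $S\subset\C$, let $\cC(S)$ be the
set of continuous functions on the Riemann sphere that vanish at $\infty$ and
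are holomorphic off a compact subset of $S$. The \emph{continuous analytic
capacity} of $S$ is
\[
\alpha(S)=\sup\{\,|f'(\infty)|: f\in\cC(S),\ |f|\le1\,\},
\qquad f'(\infty)=\lim_{z\to\infty}zf(z).
\]
\emph{Vitushkin's condition} is the following.
\begin{enumerate}
\item[(V)] $\alpha(\Delta\sm E)=\alpha(\Delta\sm E^\circ)$ for every disc
$\Delta$.
\end{enumerate}

By the work of Vitushkin \cite{Vitushkin} and Roth \cite{Roth}, in a plane
domain (V) characterizes the sets of uniform meromorphic approximation, and
also the meromorphic Carleman sets with empty interior. Boivin \cite{B1,B2}
showed that (V) and (G) together do not suffice for tangential approximation.
He found a further necessary condition, that the fine components of the fine
interior of $E$ satisfy the long islands condition, and a sufficient
condition of the same type in terms of Gleason parts. The latter is not
necessary: Harutjunjan \cite{Har} constructed a meromorphic Carleman set
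whose interior forms a single unbounded Gleason part. As far as we know, no
necessary and sufficient condition has been found, even for $X=\C$. General
background can be found in the survey \cite{FFW}.

Call a bounded holomorphic function $F$ on $E^\circ$ \emph{admissible} if
every point of $X$ lies in a disc $V$ for which there is a constant $C$ such
that
\begin{equation}\label{adm}
\left|\int_{E^\circ}F\,\db\varphi\,dm\right|
\le C\,r(\Delta)\,\|\nabla\varphi\|_\infty\,\alpha(2\Delta\sm E^\circ)
\end{equation}
for all discs $\Delta$ with $2\Delta\subset V$ and all
$\varphi\in C_c^\infty(\Delta)$. Our main result is as follows.

\begin{theorem}\label{main}
The set $E$ is a meromorphic Carleman set if and only if it satisfies
{\rm(V)} and the following condition.
\begin{enumerate}
\item[(W)] For every compact set $K\subset X$ there is an admissible function
$F$ on $E^\circ$ such that $|F|\ge1$ on $E^\circ\cap K$ and $F=0$ off some
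compact subset of $X$.
\end{enumerate}
\end{theorem}

There is no restriction on the genus of $X$. If ``admissible'' is weakened to
``bounded holomorphic'', then (W) becomes exactly (G). Indeed, under (G) one
can take the indicator function of the union of the components that meet $K$.
Conversely, if $F=0$ off a compact set $L$, then every component on which
$F\not\equiv0$ lies in $L$. So inequality \eqref{adm} is what has to be added
to the conditions of Vitushkin and Gauthier. When the complement of $E$ is
thick, it is automatic.

\begin{corollary}\label{thick}
Suppose that every point of $X$ lies in a disc $V$ for which there is $c>0$
such that $\alpha(2\Delta\sm E)\ge c\,r(\Delta)$ whenever $2\Delta\subset V$
and $\Delta\not\subset E$. Then $E$ is a meromorphic Carleman set if and only
if it satisfies {\rm(G)}.
\end{corollary}

Condition (W) depends only on $E^\circ$, and it passes to smaller interiors.

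\begin{corollary}\label{hereditary}
Let $E$ be a meromorphic Carleman set. Then every closed set that satisfies
{\rm(V)} and whose interior is contained in $E$ is a meromorphic Carleman
set.
\end{corollary}

We will deduce Theorem~\ref{main} from a result in which (V) plays no role.
For compact sets $L\subset N\subset X$ and $\delta>0$, let $\cG(L,N,\delta)$
be the set of $g\in\cO(E\cap N)$ such that $|g|\le1$ on $E\cap N$ and
$|g|\le\delta$ on $(E\cap N)\sm L^\circ$. Set
\[
\kappa_L(z)=\inf_{N,\delta}\ \sup\{\,|g(z)|:g\in\cG(L,N,\delta)\,\}
\qquad(z\in E\cap L).
\]

\begin{theorem}\label{general}
The following are equivalent.
\begin{enumerate}
\item[(a)] Every function in $R(E)$ is tangentially approximable.
\item[(b)] Every function in $\cO(E)$ is tangentially approximable.
\item[(c)] For every continuous $\eps\colon E\to(0,\infty)$ there is a
meromorphic function $g\not\equiv0$ on $X$ with $|g|<\eps$ on $E$.
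\item[(d)] For every compact set $K\subset X$ there are a compact set $L$
with $K\subset L^\circ$ and a constant $c>0$ such that $\kappa_L>c$ almost
everywhere on $E\cap K$ with respect to area.
\end{enumerate}
\end{theorem}

Conditions (W) and (d) are not purely geometric, since they ask for auxiliary
functions. One might hope for a criterion phrased in terms of topology,
thinness, or the order of magnitude of analytic capacities. All of these are
preserved by bilipschitz maps, the last by a theorem of Tolsa \cite{T2}. The
next theorem shows that no criterion with that invariance exists. It also
shows that Boivin's necessary conditions are not sufficient.

\begin{theorem}\label{example}
There is a closed set $E\subset\C$ such that the sets
\[
E_t=\{\,tx+iy:x+iy\in E\,\}\qquad(t>0)
\]
have the following properties.
\begin{enumerate}
\item[(a)] Every $E_t$ satisfies {\rm(V)}, and the fine components of its
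fine interior have uniformly bounded diameters.
\item[(b)] $E_t$ is a meromorphic Carleman set in $\C$ if and only if
$t\ge1$.
\end{enumerate}
\end{theorem}

Section~\ref{cauchy} collects what we need about Cauchy transforms and
capacity. Section~\ref{columns} studies the arrangement of holes used for
Theorem~\ref{example}. In Section~\ref{prep} we use condition (d) to solve
the $\db$-equation with solutions that are very small far away, and we deduce
a fusion lemma. The results stated above are proved in Section~\ref{proofs}.

\section{Cauchy transforms and continuous analytic capacity}\label{cauchy}

We use freely the theorems of Weierstrass and Mittag-Leffler on $X$, as well
as the following known results.

\begin{theorem}\label{known}
Let $Y\subset X$ be compact.
\begin{enumerate}
\item[(a)] {\rm(Runge, Behnke--Stein; see \cite[Section~2]{FFW}.)} Every
function in $\cO(Y)$ is a uniform limit on $Y$ of meromorphic functions on
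$X$ with no poles on $Y$. If $X\sm Y$ has no relatively compact component,
these can be taken holomorphic on $X$.
\item[(b)] {\rm(Bishop; see \cite[Section~2]{FFW}.)} If $f\in C(Y)$ and every
point of $Y$ has a compact neighborhood $D$ with $f\in R(Y\cap D)$, then
$f\in R(Y)$.
\item[(c)] {\rm(Vitushkin; see \cite[Theorem~VIII.8.2]{Gamelin}.)} Let
$X=\C$. Suppose that for each $z\in\partial Y$ there is $C$ such that
$\alpha(\Delta\sm Y^\circ)\le C\alpha(2\Delta\sm Y)$ for all small discs
$\Delta$ centered at $z$. Then $A(Y)=R(Y)$.
\item[(d)] {\rm(Tolsa \cite{T1}.)} Let $X=\C$. If the set of points of
$\partial Y$ that lie on the boundary of no component of $\C\sm Y$ has zero
continuous analytic capacity, then $A(Y)=R(Y)$.
\end{enumerate}
\end{theorem}

There is a Cauchy kernel on $X$, that is, a function $k(z,\zeta)$,
holomorphic off the diagonal of $X\times X$, such that
$k(z,\zeta)-1/\bigl(\pi(\rho(z)-\rho(\zeta))\bigr)$ is holomorphic near the
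diagonal. This is due to Scheinberg and Gauthier; see \cite[Section~2]{FFW}.
For a bounded measurable function $h$ that vanishes off a compact set $S$,
put
\[
Th(z)=\int k(z,\zeta)h(\zeta)\,dm(\zeta),\qquad
M_S(z)=\int_S|k(z,\zeta)|\,dm(\zeta).
\]
Then $\db Th=h$ in the sense of distributions, and
$|Th|\le M_S\|h\|_\infty$. The map $z\mapsto k(z,\cdot)$ is continuous from
$X$ to $L^1(S)$. Hence $Th$ and $M_S$ are continuous, and
\begin{equation}\label{compact}
\begin{gathered}
\text{if $h_n$ are uniformly bounded, vanish off $S$, and tend to $0$ in
measure,}\\
\text{then $Th_n\to0$ locally uniformly on $X$.}
\end{gathered}
\end{equation}

In the plane, let $T_0$ be the operator with kernel $1/(\pi(z-\zeta))$. For a
disc $\Delta$ with center $b$, a function $\varphi\in C_c^\infty(\Delta)$,
and a bounded measurable $f$, Vitushkin's localization of $f$ is
\[
f_\varphi=\varphi f-T_0(f\,\db\varphi).
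\]
It satisfies $\db f_\varphi=\varphi\,\db f$ and
$\|f_\varphi\|_\infty\le Cr(\Delta)\|\nabla\varphi\|_\infty\|f\|_\infty$, and
it is continuous wherever $f$ is. Near $\infty$,
\begin{equation}\label{expansion}
f_\varphi(z)=-\frac{\int f\,\db\varphi\,dm}{\pi(z-b)}
-\frac{\int f\,\db\bigl((\zeta-b)\varphi\bigr)\,dm}{\pi(z-b)^2}+O(|z|^{-3}).
\end{equation}

We recall some elementary properties of $\alpha$
\cite[Chapter~VIII]{Gamelin}. We have $\alpha(\Delta)=r(\Delta)$, and
\begin{equation}\label{area}
m(S)\le4\pi\alpha(S)^2
\end{equation}
for bounded Borel sets $S$. If $S\subset\Delta$, $f\in\cC(S)$, and $|f|\le1$,
then
\begin{equation}\label{decay}
|f(z)|\le\alpha(S)/\dist(z,\Delta)\qquad(z\notin\ol\Delta).
\end{equation}
Consequently the coefficient of $(z-b)^{-2}$ in the expansion of such an $f$
at $\infty$ has modulus at most $4r(\Delta)\alpha(S)$.

The next lemma is essentially known; compare \cite{BJ}.

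\begin{lemma}\label{V}
The following are equivalent: {\rm(a)} condition {\rm(V)}; {\rm(b)}
$A(Y)=R(Y)$ whenever $Y=E\cap\ol D$ for a disc $D$; {\rm(c)} $A(E)=R(E)$.
\end{lemma}

\begin{proof}
Under (V), the hypothesis of Theorem~\ref{known}(c) holds at the points of
$\partial Y\cap D$, and it holds trivially at points of $\partial D$. Thus
(a) implies (b). By Theorem~\ref{known}(b), (b) implies (c).

Assume (c). Let $\Delta$ be a disc and let $f\in\cC(\Delta\sm E^\circ)$ with
$|f|\le1$. Choose $\chi\in C_c^\infty(\Delta)$ equal to $1$ near the
singularities of $f$, so that $f_\chi=f$. The function
$\chi f-T(f\,\db\chi)$ belongs to $A(E)$, and near $\ol\Delta$ it differs
from $f$ by a holomorphic function. Hence $f\in R(E\cap\ol\Delta)$. Patching
approximants to $f$ by means of cutoff functions, we obtain continuous
functions $f_n$ on $\C$, holomorphic near $E\cap\ol\Delta$, that converge
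uniformly to $f$. Then $(f_n)_\chi\in\cC(\Delta\sm E)$ and
$(f_n)_\chi\to f$ uniformly. Therefore
$|f'(\infty)|\le\alpha(\Delta\sm E)$, which gives (V).
\end{proof}

The following description of admissible functions comes from Vitushkin's
approximation scheme, which was adapted to pointwise bounded approximation by
Gamelin and Garnett \cite{GG}. We prove the form that we need.

\begin{lemma}\label{bounded}
A bounded holomorphic function $F$ on $E^\circ$ is admissible if and only if
every point of $X$ lies in a disc $D$ on which there is a uniformly bounded
sequence of continuous functions, holomorphic on $D\cap E^\circ$, that
converges to $F$ pointwise on $D\cap E^\circ$.
\end{lemma}

\begin{proof}
Let $(f_n)$ be such a sequence, let $\Delta\subset D$ have radius $r$, and
let $\varphi\in C_c^\infty(\Delta)$. Since
$(f_n)_\varphi\in\cC(\Delta\sm E^\circ)$, formula \eqref{expansion} gives
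\[
\left|\int f_n\,\db\varphi\,dm\right|
\le Cr\|\nabla\varphi\|_\infty\alpha(\Delta\sm E^\circ).
\]
The integral over $\Delta\sm E^\circ$ obeys a bound of the same form, because
$m(\Delta\sm E^\circ)\le2\pi r\,\alpha(\Delta\sm E^\circ)$ by \eqref{area}.
Subtracting it and letting $n\to\infty$, we get \eqref{adm}.

Conversely, let \eqref{adm} hold in $V$. We work in the plane, with
$U=E^\circ\cap V$ and with $F$ set equal to $0$ off $U$. A \emph{partition at
scale $s$} will mean a smooth partition of unity, with gradients $O(1/s)$,
subordinate to the discs of radius $s$ centered at the points of
$s(\Z+i\Z)$. The constants below do not depend on the scales.

Let $\varphi$ be a member of a partition at scale $r$, belonging to a disc
$\Delta$ with $4\Delta\subset V$. We claim that there is
$f\in\cC(4\Delta\sm U)$ with
\begin{equation}\label{match}
|f|\le C,\qquad F_\varphi-f=O(|z|^{-3})\ \text{ at }\infty.
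\end{equation}
Put $s=\alpha(4\Delta\sm U)/4\le r$. If $s=0$, then $f=0$ works, by
\eqref{adm} and \eqref{expansion}. Otherwise take a partition $(\psi_i)$ at
scale $s$, and retain the members whose discs $\Delta_i$ meet $\Delta$. Then
$2\Delta_i\subset4\Delta$. Let $b_i$ be the center of $\Delta_i$, and put
\[
\alpha_i=\alpha(2\Delta_i\sm U)\le2s,\qquad\sigma=\sum_i\alpha_i.
\]
Choose $f_i\in\cC(2\Delta_i\sm U)$ with $|f_i|\le1$ and
$f_i'(\infty)=\alpha_i/2$. For $z\in\C$ and $\ell\ge4s$, we split the sum
according as $|z-b_i|\le\ell$ or not, and obtain from \eqref{decay} that
$\sum_i|f_i(z)|\le C\ell/s+2\sigma/\ell$. Taking $\ell=4s+\sqrt{\sigma s}$
gives
\[
\sum_i|f_i|\le C\bigl(1+\sqrt{\sigma/s}\,\bigr).
\]
Since $\sum f_i\in\cC(4\Delta\sm U)$, it follows that
$\sigma/2\le4sC(1+\sqrt{\sigma/s}\,)$. Thus $\sigma\le Cs$ and
$\sum|f_i|\le C$.

By \eqref{adm} and \eqref{expansion}, the first two coefficients of
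$F_{\varphi\psi_i}$, expanded about $b_i$, are $O(\alpha_i)$ and
$O(s\alpha_i)$. Hence there are numbers $\lambda_i$ with $|\lambda_i|\le C$
such that $F_{\varphi\psi_i}-\lambda_if_i=\beta_iz^{-2}+O(|z|^{-3})$, where
$|\beta_i|\le Cs\alpha_i$. So $\beta=\sum\beta_i$ satisfies
$|\beta|\le Cs^2$. Choose $f_*\in\cC(4\Delta\sm U)$ with $|f_*|\le1$ and
$f_*'(\infty)=s$. Then $f=\sum\lambda_if_i+\beta s^{-2}f_*^2$ satisfies
\eqref{match}.

Now let $D$ be a disc with $\ol D\subset V$. For small $r$, let $\varphi_j$
be the members of a partition at scale $r$ whose discs meet $\ol D$, let
$c_j$ be the centers of these discs, and let $h_j$ be the functions given by
the claim. By the maximum principle,
\[
|F_{\varphi_j}(z)-h_j(z)|\le C\min\{1,r^3/|z-c_j|^3\}.
\]
So the functions $F^r=F-\sum_j(F_{\varphi_j}-h_j)$ are uniformly bounded. On
$D$ we have $F-\sum F_{\varphi_j}=T_0\bigl(F\,\db\sum\varphi_j\bigr)$, which
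is holomorphic there. Thus $F^r$ is continuous on $D$ and holomorphic on
$D\cap U$. Finally, $F_{\varphi_j}=h_j=0$ if $\dist(c_j,\C\sm U)\ge4r$. Hence
for $z\in D\cap U$ and small $r$ we have
$|F^r(z)-F(z)|\le Cr/\dist(z,\C\sm U)$, which tends to $0$ with $r$.
\end{proof}

\section{Columns of holes}\label{columns}

In this section $X=\C$ and $z=x+iy$. For $j\ge3$, set
\[
a_j=j!,\qquad d_j=2^{-j^2},\qquad
n_j=\frac{a_{j+1}}{d_j-d_{j+1}},\qquad r_j=\frac{e^{-a_j}}{n_j}.
\]
Fix $t>0$ and put $b_j=td_j$. The \emph{holes of column $j$} are the open
ellipses with centers $-b_j+2\pi il/n_j$ ($l\in\Z$), horizontal semiaxis
$tr_j$, and vertical semiaxis $r_j$. Let $\Omega_t$ be the union of the holes
of all columns; it is the image of $\Omega_1$ under $x+iy\mapsto tx+iy$. The
closures of the holes are disjoint, lie in $-t/2<x<0$, and accumulate exactly
on the imaginary axis. The centers in column $j$ are the zeros of
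\[
G_j(z)=1-e^{n_j(z+b_j)}.
\]
Constants in this section may depend on $t$. As $j\to\infty$,
\begin{equation}\label{sizes}
\log n_j+\log(1/b_j)=O(j^2)=o(a_j),\qquad n_jb_j=(t+o(1))a_{j+1}.
\end{equation}

We first show that for $t\ge1$ a bounded function can die out across the
columns. Products of the kind used here are familiar from the construction of
normal Swiss cheeses by McKissick \cite{McKissick} and K\"orner
\cite{Korner}.

\begin{lemma}\label{products}
Let $t\ge1$. The functions $\Pi_J=\prod_{j=3}^JG_j^{-1}$ are uniformly
bounded on $\C\sm\Omega_t$, are uniformly bounded away from zero on
$\{x\le-t/2\}$, and tend to zero uniformly on $\{x\ge0\}$.
\end{lemma}

\begin{proof}
Let $z\notin\Omega_t$ and $w_j=n_j(z+b_j)$. The inequality $|x+b_j|\le b_j/2$
holds for at most one $j$, which we call exceptional. For every other $j$ we
have $|\re w_j|\ge a_{j+1}/2$, and so
\begin{equation}\label{factor}
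|G_j(z)|\ge(1-e^{-a_{j+1}/2})\max\{1,e^{\re w_j}\}.
\end{equation}
Note that $\prod_j(1-e^{-a_{j+1}/2})>0$.

Let $j$ be exceptional. If $|\re w_j|\ge1$, then $|G_j(z)|\ge1/2$. Suppose
that $|\re w_j|<1$. Each hole of column $j$ contains the concentric disc of
radius $r_j$, so $\dist(w_j,2\pi i\Z)\ge e^{-a_j}$ and
$|G_j(z)|\ge ce^{-a_j}$. For $j=3$ this is a fixed constant. For $j>3$,
\[
\re w_{j-1}\ge n_{j-1}(b_{j-1}-b_j)-n_{j-1}/n_j\ge a_j-1,
\]
so \eqref{factor} gives $|G_{j-1}(z)G_j(z)|\ge c'$. This proves the first
assertion.

If $x\le-t/2$, then $|G_j(z)|\le1+e^{-a_{j+1}/2}$ for all $j$. If $x\ge0$,
then no index is exceptional and $|\Pi_J(z)|\le Ce^{-a_{J+1}}$ by
\eqref{factor}.
\end{proof}

For $t<1$ there is instead a uniqueness theorem. Its proof shows that the
smallness of a function, measured on the scale $a_j$, improves by a fixed
factor each time a column is crossed from right to left. Let
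\[
Y_t=\{|x|\le t/2,\ |y|\le1\}\sm\Omega_t.
\]
The interior of $Y_t$ has two components, one on each side of the imaginary
axis.

\begin{lemma}\label{uniqueness}
Let $0<t<1$. Suppose that $g_n\in\cO(Y_t)$, that $|g_n|\le1$ on $Y_t$, and
that $g_n\to F$ locally uniformly on $Y_t^\circ$. If $F=0$ on the right
component of $Y_t^\circ$, then $F=0$ on the left component.
\end{lemma}

\begin{proof}
Throughout, $j$ is larger than a bound depending only on $t$, and each $o(1)$
depends only on $t$ and $j$. Put $y_j=1/2-1/j$ and
\[
I_j=\{x=-2b_j,\ |y|\le y_j\},\qquad
Q_j(\beta)=\{-b_{j-1}/2\le x\le\beta,\ |y|\le y_{j+1}\},
\]
where $\beta$ is either $b_j$ or $-2b_{j+1}$.

\emph{Step 1.} Let $\Phi\in\cO(Q_j(\beta))$ and $P,B\ge0$. Suppose that
$\log|\Phi|\le P$ on $Q_j(\beta)$ and $\log|\Phi|\le-B$ on its right side.
Then
\begin{equation}\label{two}
\log|\Phi|\le-B+36\cdot4^{-j}(P+B)\quad\text{on }I_j.
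\end{equation}
To see this, let $w$ be the width of the rectangle and $h=y_{j+1}-y_j$, so
that $b_{j-1}/3\le w\le h$. Given $x_0+iy_0\in I_j$, the function
\[
v=\frac{\beta-x}{w}+\frac{(y-y_0)^2+(\beta-x)(w-\beta+x)}{h^2}
\]
is harmonic, is nonnegative on the rectangle, and is at least $1$ on its
left, top, and bottom sides. So $\log|\Phi|\le-B+(P+B)v$. Also
$v(x_0+iy_0)\le2(\beta-x_0)/w\le18b_j/b_{j-1}=36\cdot4^{-j}$.

\emph{Step 2.} We show that
\begin{equation}\label{start}
|F|\le e^{-a_j/2}\quad\text{on }I_j.
\end{equation}
The holes of the columns $i\ge j$ that meet $\{|y|\le1\}$ have total
perimeter at most $C\sum_{i\ge j}n_ir_i\le Ce^{-a_j}$. So there is
$y_*\in(3/4,1)$ such that the lines $y=\pm y_*$ miss their closures. Let
$Q=\{-2b_{j-1}/3\le x\le b_{j-1},\ |y|\le y_*\}$, and put
\[
\Phi_n(z)=\frac1{2\pi i}\int_{\partial Q}\frac{g_n(\zeta)}{\zeta-z}\,d\zeta.
\]
Then $|\Phi_n|\le C/b_{j-1}$ on $Q_j(b_j)$. The function $g_n$ is holomorphic
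in all but finitely many of the holes in $Q$. By Cauchy's formula,
$g_n-\Phi_n$ is therefore a sum of Cauchy integrals of $g_n$ over the
boundaries of these holes. Hence $|g_n-\Phi_n|\le Ce^{-a_j}/b_j$ on $I_j$ and
on the right side of $Q_j(b_j)$. On that side $g_n\to0$ uniformly. For large
$n$, \eqref{sizes} shows that \eqref{two} applies to $\Phi_n$ with $P=o(a_j)$
and $B=(1-o(1))a_j$. Thus $\log|g_n|\le-(1-o(1))a_j$ on $I_j$, and
\eqref{start} follows.

\emph{Step 3.} Fix $\tau\in(t,1)$. We show that, for all $\mu\ge1/2$,
\begin{equation}\label{gain}
|F|\le e^{-\mu a_{j+1}}\ \text{on }I_{j+1}
\quad\Longrightarrow\quad
|F|\le e^{-\mu a_j/\sqrt\tau}\ \text{on }I_j.
\end{equation}
Let $q=\lfloor\mu/\tau\rfloor$ and $H=FG_j^q$. Note that
$\mu/\tau<q+1\le(2+1/\tau)\mu$. For $x\le0$ we have $|G_j|\le2e^{n_jb_j}$.
Therefore, by \eqref{sizes} and since $a_{j+1}/a_j\to\infty$,
\begin{equation}\label{right}
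\log|H|\le-\bigl(1-t/\tau-o(1)\bigr)\mu a_{j+1}\le-(q+1)a_j
\quad\text{on }I_{j+1}.
\end{equation}

There are at most $n_j$ holes of column $j$ with centers in $\{|y|\le3/4\}$.
Surround each by the concentric circle $\Gamma_l$ of radius $2r_j$. On these
circles $|G_j|\le3e^{-a_j}$, so $|H|\le(3e^{-a_j})^q$. Outside the circles,
define
\[
\Psi(z)=\sum_l\frac1{2\pi i}\int_{\Gamma_l}\frac{H(\zeta)}{z-\zeta}\,d\zeta.
\]
The segments $I_j$ and $I_{j+1}$ are at distance at least $b_j/2$ from the
circles, so on both segments
\begin{equation}\label{psi}
|\Psi|\le(3e^{-a_j})^q\,\frac{4n_jr_j}{b_j}
\le\exp\bigl(-(1-o(1))(q+1)a_j\bigr).
\end{equation}
The function $\Phi=H-\Psi$ extends holomorphically to the inside of each
$\Gamma_l$. The rectangle $Q_j(-2b_{j+1})$ meets no other holes, so $\Phi$ is
holomorphic near it. Outside the concentric discs of radius $3r_j$ we have
$|\Phi|\le(2e^{n_jb_j})^q+2n_j$, and by the maximum principle this also holds
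inside them. Thus $\log|\Phi|\le C(q+1)a_{j+1}$ on the rectangle.

The right side of the rectangle is $I_{j+1}$. By \eqref{right} and
\eqref{psi}, we can apply \eqref{two} with
\[
P=C(q+1)(j+1)a_j,\qquad B=(1-o(1))(q+1)a_j.
\]
Since $j4^{-j}\to0$, we get $\log|\Phi|\le-(1-o(1))(q+1)a_j$ on $I_j$. By
\eqref{psi}, a bound of the same form holds for $H$. As $|G_j|\ge1/2$ on
$I_j$, it also holds for $F$. Since $q+1>\mu/\tau$, this proves \eqref{gain}.

Fix $J$ such that \eqref{start} and \eqref{gain} hold for all $j\ge J$.
Starting from \eqref{start} on $I_{J+n}$ and applying \eqref{gain} $n$ times,
we get $|F|\le\exp(-\tau^{-n/2}a_J/2)$ on $I_J$ for every $n$. So $F=0$ on
$I_J$, and hence on the left component.
\end{proof}

\begin{lemma}\label{thin}
For every $t>0$, the set $\Omega_t$ is thin at no point of the imaginary
axis.
\end{lemma}

\begin{proof}
Fix $iy_0$. The number $\nu$ of holes of column $j$ with centers in
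$\{|y-y_0|\le d_j\}$ is asymptotic to $n_jd_j/\pi$, and so to $a_{j+1}/\pi$.
In each of them take the concentric circle of radius
$r_j'=\min\{t,1\}r_j/2$. Normalized arc length on the union $S_j$ of these
circles has logarithmic energy
\[
\frac1\nu\log\frac1{r_j'}+\frac1{\nu^2}
\sum_{\substack{1\le l,l'\le\nu\\ l\ne l'}}\log\frac{n_j}{2\pi|l-l'|}
\le\log\frac1{d_j}+O(1).
\]
So $S_j$ has logarithmic capacity at least $cd_j$. All its points are at
distance comparable to $d_j$ from $iy_0$. Hence the terms of the series in
Wiener's criterion \cite[Theorem~5.4.1]{Ransford} do not tend to zero.
\end{proof}

\section{Some preparatory results}\label{prep}

\emph{Throughout this section we assume condition {\rm(d)} of
Theorem~\ref{general}.} In each of the three lemmas it is essential that $L$
and $C$ do not depend on $N$ and $\delta$.

\begin{lemma}\label{dbar}
For every compact set $K\subset X$ there are a compact set $L$ with
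$K\subset L^\circ$ and a constant $C$ with the following property. Given a
bounded measurable $h$ vanishing off $K$, a compact set $N\supset L$, and
$\delta>0$, there is a continuous function $u$ on a neighborhood of $E\cap N$
such that $\db u=h$ there and
\[
|u|\le C\|h\|_\infty\ \text{on }E\cap N,\qquad
|u|\le\delta\ \text{on }(E\cap N)\sm L^\circ.
\]
\end{lemma}

\begin{proof}
Take $L$ and $c$ from (d). We may assume that $\|h\|_\infty=1$ and
$\delta<1$. Let $\eta>0$. Almost every point of $E\cap K$ has a neighborhood
on which some member of $\cG(L,N,\eta)$ has modulus greater than $c$. So
there are $g_1,\dots,g_p\in\cG(L,N,\eta)$ and open sets $V_1,\dots,V_p$, with
$|g_i|>c$ on $V_i$, that cover $E\cap K$ except for a set of area less than
$\eta$. Choose an open set $W\supset E\cap N$ with
$m((W\cap K)\sm E)<\eta$.

Partition $W\cap K$ into Borel sets $B_0,\dots,B_p$ with $m(B_0)<2\eta$ and
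$B_i\subset V_i$ for $i\ge1$. Let $h_i=h1_{B_i}$, and define
\[
u=Th_0+\sum_{i=1}^pg_i\,T(h_i/g_i).
\]
Near $E\cap N$ we have $\db u=\sum_{i=0}^ph_i=h$. Since the $B_i$ are
disjoint,
\[
|u|\le|Th_0|+c^{-1}M_K\max_i|g_i|.
\]
By \eqref{compact}, $Th_0\to0$ uniformly on $N$ as $\eta\to0$. The second
term is at most $c^{-1}\max_LM_K$ on $E\cap L$, and at most
$c^{-1}\eta\max_NM_K$ on $(E\cap N)\sm L^\circ$. For small $\eta$, the
conclusion holds with $C=1+c^{-1}\max_LM_K$.
\end{proof}

The functions in the definition of $\kappa_L$ vary from point to point, and
they may have singularities in $K\sm E$. The next lemma replaces them by a
single function without such singularities.

\begin{lemma}\label{multiplier}
For every compact set $K\subset X$ there are a compact set $L$ with
$K\subset L^\circ$ and a constant $C$ with the following property. Given a
compact set $N\supset L$ and $\delta>0$, there is $G\in\cO(K\cup(E\cap N))$
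such that
\[
|G-1|<\tfrac12\ \text{on }K,\qquad |G|\le C\ \text{on }E\cap N,\qquad
|G|\le\delta\ \text{on }(E\cap N)\sm L^\circ.
\]
\end{lemma}

\begin{proof}
Choose a compact neighborhood $K_1$ of $K$ whose complement has no relatively
compact component. Choose smooth, compactly supported functions
$\chi,\varphi\colon X\to[0,1]$ with $\chi=1$ near $K$,
$\supp\chi\subset K_1^\circ$, and $\varphi=1$ near $K_1$. Fix
$\eta\in(0,1/2)$ so small that
\begin{equation}\label{eta}
2\eta\,\|\db\chi\|_\infty M_{K_1}\le1/3\quad\text{on }K.
\end{equation}
Let $L$ and $C_0$ be given by Lemma~\ref{dbar} for the set $\supp\varphi$.

The set $S=\supp\db\varphi$ is disjoint from $K_1$. By
Theorem~\ref{known}(a), there is a meromorphic function $P$ on $X$, with no
poles on $K_1\cup S$, such that $|P|>1$ on $S$ and
$C_0\|\db\varphi\|_\infty|P|<\eta/4$ on $K_1$. There is also $Q\in\cO(X)$
such that $QP\in\cO(X)$ and $|Q-1|<\eta/2$ on $K_1$. Indeed, take
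$Q_0\in\cO(X)$ whose zero divisor is the polar divisor of $P$, and multiply
it by a function in $\cO(X)$ that is close to $1/Q_0$ on $K_1$. None of these
choices involves $N$ or $\delta$.

Given $N$ and $\delta'>0$, let $u$ be supplied by Lemma~\ref{dbar} for $N$,
$\delta'$, and the function $h$ that equals $\db\varphi/P$ on $S$ and $0$
elsewhere. Then
\[
H=Q\varphi-(QP)u
\]
is holomorphic near $E\cap N$. It satisfies $|H-1|<\eta$ on $E\cap K_1$, it
is bounded on $E\cap L$ independently of $N$ and $\delta'$, and
$|H|\le\delta'\max_N|QP|$ on $(E\cap N)\sm L^\circ$.

Let $W$ be an open neighborhood of $E\cap K_1$ on which $H$ is holomorphic
and $|H-1|<\eta$. Let $v=\log H$ on $W$ (the principal branch) and $v=0$
elsewhere, so that $|v|\le2\eta$. The function
\[
w=\chi v-T(v\,\db\chi)
\]
is holomorphic on $W$ and off $\supp\chi$, and hence near $E$. It satisfies
$|w|\le1+\|\db\chi\|_\infty M_{K_1}$.

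Define $G=He^{-w}$ on a neighborhood of $E\cap N$ that misses the compact set
$K_1\sm W$, and define $G=\exp T(v\,\db\chi)$ on the interior of
$\{\chi=1\}$. Both expressions are holomorphic, and they agree where both
apply. By \eqref{eta}, $|G-1|\le e^{1/3}-1<1/2$ on $K$. The bounds for $H$
and $w$ show that $G$ is bounded on $E\cap L$ independently of $N$ and
$\delta'$. They also show that $|G|\le\min\{1,\delta\}$ on
$(E\cap N)\sm L^\circ$ if $\delta'$ is small enough.
\end{proof}

We can now prove a variant of Roth's fusion lemma \cite{Roth} in which the
error caused by the fusion is essentially confined to a fixed compact set.

\begin{lemma}\label{fusion}
Let $K$ and $K'$ be compact sets with $K\subset(K')^\circ$. There are a
compact set $L\supset K'$ and a constant $C\ge1$ with the following property.
Let $f\in R(E)$ and $\eta>0$, and let $g$ be meromorphic on $X$, with no
poles on $E\cap L$ and with $|g-f|<\eta$ on $(E\cap L)\sm K^\circ$. Then for
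every compact set $N\supset L$ and every $\delta>0$ there is a meromorphic
function $\tilde g$ on $X$, with no poles on $E\cap N$, such that
\begin{enumerate}
\item[(a)] $\tilde g-g\in\cO(K)$ and $|\tilde g-g|\le C\eta$ on $K$;
\item[(b)] $|\tilde g-f|\le C\eta$ on $(E\cap L)\sm K^\circ$;
\item[(c)] $|\tilde g-f|<\delta$ on $(E\cap N)\sm L^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a smooth $\varphi\colon X\to[0,1]$, equal to $1$ near $K$ and
supported in $(K')^\circ$, and let $S=\supp\db\varphi$. Let $L$ be given by
Lemma~\ref{multiplier} for $K'$. Given $N$ and $\delta$, let $G$ be the
function from that lemma for $N$ and a number $\delta'$ to be chosen. Put
$\theta=\min\{\eta,\delta/3\}$, and choose $f_1\in\cO(E\cap N)$ with
$|f_1-f|<\theta$ on $E\cap N$.

Let $W$ be an open neighborhood of $E\cap S$ on which $g$ and $f_1$ are
holomorphic and $|g-f_1|<2\eta$. Put $h=(g-f_1)\db\varphi/G$ on $W\cap S$ and
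$h=0$ elsewhere. Then $|h|\le4\eta\|\db\varphi\|_\infty$. Near
$Y=K\cup(E\cap N)$, define
\[
\Phi=\varphi g+(1-\varphi)f_1-G\,Th.
\]
Near $E\cap N$ we have $\db\Phi=(g-f_1)\db\varphi-Gh=0$. Near $K$ the
function $\Phi-g=-G\,Th$ is holomorphic. So $\Phi$ is meromorphic near $Y$
and has no poles on $E\cap N$. By Mittag-Leffler's theorem and
Theorem~\ref{known}(a), there is a meromorphic function $\tilde g$ on $X$
with $\tilde g-\Phi\in\cO(Y)$ and $|\tilde g-\Phi|<\theta$ on $Y$.

We have $|G\,Th|\le4\eta\|\db\varphi\|_\infty M_S|G|$. On $K\cup(E\cap L)$
this is at most $\eta$ times a constant that is independent of $f$, $g$,
$\eta$, $N$, and $\delta$. Also $|\varphi g+(1-\varphi)f_1-f|<\eta$ on
$(E\cap L)\sm K^\circ$. This gives (a) and (b). On $(E\cap N)\sm L^\circ$ we
have $\Phi=f_1-G\,Th$, and $|G\,Th|<\delta/3$ there if $\delta'$ is small
enough. This gives (c).
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

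By an \emph{exhaustion} we mean a sequence of compact sets, each contained in
the interior of the next, whose union is $X$.

\begin{proof}[Proof of Theorem~\ref{general}]
Clearly (a) implies (b).

Assume (b). If $E$ is discrete, then (c) follows from Weierstrass's theorem.
Otherwise, let $h$ be a meromorphic function on $X$ with exactly one pole,
lying off $E$, and let $f=e^h\in\cO(E)$. By the identity theorem, no
meromorphic function on $X$ agrees with $f$ on $E$. Choose a meromorphic
$g_1$ with $|g_1-f|<\eps/2$ on $E$, and a point $z_0\in E$ with
$g_1(z_0)\ne f(z_0)$. Then choose a meromorphic $g_2$ with
$|g_2-f|<\min\{\eps/2,|g_1(z_0)-f(z_0)|\}$ on $E$. The function $g_1-g_2$ is
as required in (c).

Next suppose that (d) fails for a compact set $K$. We show that (c) fails.
Take an exhaustion $(L_n)_{n\ge1}$ with $K\subset L_1^\circ$. There are
points $z_n\in E\cap K$ with $\kappa_{L_n}(z_n)<1/n$. Hence there are $N_n$
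and $\delta_n$ such that $|g(z_n)|<1/n$ for all $g\in\cG(L_n,N_n,\delta_n)$.
Let $z_*$ be a cluster point of $(z_n)$. The sets $X\sm L_n^\circ$ form a
locally finite family, so there is a continuous $\eps_0\colon X\to(0,1]$ with
$\eps_0\le\delta_n$ off $L_n^\circ$ for each $n$. It follows that
\begin{equation}\label{vanish}
g\in\cO(E),\ \ \sup_E|g|/\eps_0<\infty
\quad\Longrightarrow\quad g(z_*)=0.
\end{equation}
Let $q\in\cO(X)$ have a simple zero at $z_*$ and no other zeros. By local
finiteness again, there is a positive continuous $\eps\le\eps_0$ with
$\eps\le\eps_0|q|^n$ off $L_n^\circ$ for each $n$. Suppose that
$g\not\equiv0$ is meromorphic and $|g|<\eps$ on $E$, and let $n\ge0$ be the
order of $g$ at $z_*$. Then $g/q^n$ contradicts \eqref{vanish}. Thus (c)
implies (d).

Finally, assume (d). Let $f\in R(E)$, and extend $\eps$ to a positive
continuous function on $X$. Choose inductively an exhaustion $(K_n)_{n\ge1}$
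such that Lemma~\ref{fusion} holds with $K=K_n$, $L=K_{n+1}$, and a constant
$C_n\ge1$. Put $B_n=(E\cap K_{n+1})\sm K_n^\circ$, and choose $\eta_n>0$ such
that
\[
\sum_{j\ge n}C_j\eta_j<\tfrac12\min_{K_{n+1}}\eps\qquad(n\ge1).
\]
By Theorem~\ref{known}(a), there is a meromorphic $g_1$ with
$|g_1-f|<\eta_1$ on $E\cap K_2$. Suppose that $g_n$ has no poles on
$E\cap K_{n+1}$ and that $|g_n-f|<\eta_n$ on $B_n$. Lemma~\ref{fusion}, with
$N=K_{n+2}$ and $\delta=\eta_{n+1}$, gives $g_{n+1}$ with the corresponding
properties and with
\[
|g_{n+1}-g_n|\le C_n\eta_n\ \text{on }K_n,\qquad
|g_{n+1}-f|\le C_n\eta_n\ \text{on }B_n.
\]
The series $\sum_{j\ge n}(g_{j+1}-g_j)$ converges uniformly on $K_n$, and its
terms are holomorphic there. So $(g_n)$ converges to a meromorphic function
$g$ on $X$. On $B_n$ we have $|g-f|\le\sum_{j\ge n}C_j\eta_j<\eps$. On
$E\cap K_1$ we have $|g-f|\le\eta_1+\sum_{j\ge1}C_j\eta_j<\eps$. These sets
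cover $E$, so (a) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $E$ be a meromorphic Carleman set. Then $A(E)=R(E)$, so (V) holds by
Lemma~\ref{V}. Condition (d) holds by Theorem~\ref{general}. Given $K$, take
$L$ from Lemma~\ref{multiplier}. Let $(N_n)$ be an exhaustion with
$N_1\supset L$, and let $G_n$ be the function given by that lemma for $N_n$
and $\delta=1/n$. By Montel's theorem, a subsequence converges on $E^\circ$
to a bounded holomorphic function $F$. We have $|F|\ge1/2$ on
$E^\circ\cap K$ and $F=0$ off $L$. By Tietze's theorem, the restrictions of
the $G_n$ to $E\cap N_n$ have uniformly bounded continuous extensions to $X$.
So $F$ is admissible by Lemma~\ref{bounded}, and $2F$ is as required in (W).

Conversely, assume (V) and (W). Then $A(E)=R(E)$ by Lemma~\ref{V}, so it is
enough to verify (d). Since $A(E)=R(E)$, we may use functions in $A(E)$ to
bound $\kappa_L$ from below.

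Given $K$, let $F$ be as in (W), vanishing off a compact set $L_0\supset K$.
Cover $L_0$ by finitely many discs $D_i$ that carry sequences $(F_{i,n})_n$
as in Lemma~\ref{bounded}, all bounded by a constant $C\ge1$. Choose
nonnegative $\chi_i\in C_c^\infty(D_i)$ with $\sum\chi_i\le1$ and with
$\sum\chi_i=1$ near $L_0$. Let $L$ be a compact set whose interior contains
their supports. The functions
\[
g_n=\sum_i\chi_iF_{i,n}-T\Bigl(1_{E^\circ}\sum_iF_{i,n}\,\db\chi_i\Bigr)
\]
are continuous on $X$ and holomorphic on $E^\circ$. The argument of $T$
converges boundedly and pointwise to $1_{E^\circ}F\,\db\sum\chi_i=0$. By
\eqref{compact}, the second term tends to $0$ locally uniformly. The first
term is bounded by $C$, vanishes off $L^\circ$, and converges to $F$ on
$E^\circ$. Hence $\kappa_L\ge1/C$ on $E^\circ\cap K$.

It remains to treat $(E\sm E^\circ)\cap K$. Almost every point $z_0$ of this
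set is a point of area density one of $X\sm E^\circ$. Translate the
coordinate so that $z_0=0$, and let $\Delta_r$ be the disc of radius $r$
about $0$. For small $r$, \eqref{area} gives
$\alpha(\Delta_r\sm E^\circ)>r/3$. Choose $f_r\in\cC(\Delta_r\sm E^\circ)$
with $|f_r|\le1$ and $f_r'(\infty)=r/3$, and put
\[
h_r(z)=1-3zf_r(z)/r.
\]
Then $h_r\in\cC(\Delta_r\sm E^\circ)$ and $h_r(0)=1$. By the maximum
principle, $|h_r(z)|\le4\min\{1,r/|z|\}$. Let $\chi\colon X\to[0,1]$ be
smooth, equal to $1$ near $z_0$, and supported in a small disc in $L^\circ$.
The functions $\chi h_r-T(h_r\,\db\chi)$ belong to $A(E)$, and their second
terms tend to $0$ locally uniformly as $r\to0$. Hence
$\kappa_L(z_0)\ge1/4$. This proves (d).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{thick}]
The hypothesis shows that Theorem~\ref{known}(c) applies to $E\cap\ol D$ for
every disc $D$. So (V) holds by Lemma~\ref{V}. Let $F$ be bounded and
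holomorphic on $E^\circ$. The left side of \eqref{adm} is zero if
$\Delta\subset E$, and it is always at most
$\pi r(\Delta)^2\|F\|_\infty\|\nabla\varphi\|_\infty$. Thus $F$ is
admissible. As noted after Theorem~\ref{main}, (W) is then equivalent to (G).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{hereditary}]
Let $E'$ be the set in question, so that $(E')^\circ\subset E^\circ$. By
Lemma~\ref{bounded}, a function admissible for $E$ restricts to a function
admissible for $E'$. So (W) passes from $E$ to $E'$, and Theorem~\ref{main}
applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
With $\Omega_t$ as in Section~\ref{columns}, set
\[
E_t=\{x\ge0,\ |y|\le1\}\sm\bigcup_{p=1}^\infty(tp+\Omega_t).
\]
Then $E_t$ is the image of $E=E_1$ under $x+iy\mapsto tx+iy$. The components
of $E_t^\circ$ are the sets $U_p=E_t^\circ\cap\{t(p-1)<x<tp\}$, $p\ge1$.

(a) Let $Y=E_t\cap\ol D$ for a disc $D$. The holes are locally finite off the
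lines $x=tp$. So every point of $\partial Y$ off these lines lies on the
boundary of a component of $\C\sm Y$. A finite union of segments has zero
continuous analytic capacity, by Morera's theorem. Thus (V) follows from
Theorem~\ref{known}(d) and Lemma~\ref{V}. By Lemma~\ref{thin}, the fine
interior of $E_t$ misses the lines $x=tp$. Finely connected sets are
connected, so each fine component lies in a rectangle of width $t$ and height
$2$.

(b) By (a), Lemma~\ref{V}, and Theorem~\ref{general}, the set $E_t$ is a
meromorphic Carleman set if and only if it satisfies (d).

Let $t\ge1$. Given a compact set $K$, choose $p\ge1$ with
$K\subset\{x\le tp-t/2\}$, and a compact set $L$ whose interior contains $K$
and $E_t\cap\{x\le tp\}$. The functions $\Pi_J(z-tp)$ belong to $\cO(E_t)$.
By Lemma~\ref{products}, they show that $\kappa_L$ is bounded away from zero
on $E_t\cap K$. So (d) holds.

Let $t<1$. Let $L$ be compact, and let $z_0\in U_1\cap L$. Take an exhaustion
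$(N_n)$ with $N_1\supset L$, and functions $g_n\in\cG(L,N_n,1/n)$ with
$|g_n(z_0)|\ge\kappa_L(z_0)-1/n$. A subsequence converges locally uniformly
on $E_t^\circ$ to a function $F$, and $F=0$ on $U_p$ for all large $p$. By
Lemma~\ref{uniqueness}, translated by $tp$, if $F=0$ on $U_{p+1}$ then $F=0$
on $U_p$. Hence $F=0$ on $U_1$, and $\kappa_L(z_0)=0$. So (d) fails for
$K=\ol{U_1}$.
\end{proof}

\end{document}
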